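# Exact localization threshold for bound quantum walkers in a quasiperiodic lattice with power-law hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the localization boundary of two strongly repulsive hard-core bosons that hop with amplitude $J/r^\alpha$ in an Aubry–André potential of strength $\Delta$ and frequency $\beta$. For every $\alpha>0$, the phase-averaged infinite-time survival probability of an adjacent pair tends to a step function as the repulsion grows. The step lies at $\Delta_c=2^{-\alpha}J/|\cos\pi\beta|$. Up to a vanishing fraction, the pair occupies absolutely continuous spectrum below $\Delta_c$ and point spectrum above it. The result includes $\alpha\le1$, where the hopping is unbounded and single walkers are not found to localize. The proof rests on a stability theorem for both Aubry–André phases under slowly decaying, non-analytic perturbations. For $\alpha>1$ we also obtain the threshold for clusters of any fixed size.

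## I. Introduction

A quantum walker in the Aubry–André (AA) lattice spreads at weak quasiperiodic disorder and is localized at strong disorder [1,2]. Trapped ions, polar molecules and Rydberg atoms add two ingredients to this picture: power-law hopping and interactions.

For a single walker, Deng *et al.* [3] numerically found mobility edges for $\alpha>1$ and no localized states for $\alpha\le1$. A duality argument for the latter appears in [4]. Domínguez-Castro and Paredes [5] simulated two hard-core walkers on 62 sites. They found that interactions blur the boundaries between the extended and localized regimes, and that long-range hopping keeps the pair mobile at strong interaction. They later studied pairs with on-site interaction for $\alpha>1$ [6], extending the nearest-neighbor numerics of [7].

The rigorous literature concerns other regimes. Bourgain and Kachkovskiy [8] treat two interacting particles with nearest-neighbor hopping at large disorder. For one particle with a cosine potential and power-law hopping, localization has been proved when both the disorder and the hopping exponent are large [9,10]. Slower decay is allowed for monotone potentials [11]. None of these works locates a transition for interacting walkers with power-law hopping.

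The main contribution of this paper is a proof that the two-walker boundary of [5] becomes sharp at strong repulsion, at

$$\Delta_c=\frac{2^{-\alpha}J}{|\cos\pi\beta|},\qquad \alpha>0. \tag{1}$$

This is the value that first-order perturbation theory suggests, and strong-coupling pair Hamiltonians already appear in [6,7] and in the journal version of [5]. Such expansions control only finite times. Their corrections have power-law tails, and for $\alpha\le1/2$ the second-order term diverges. Here the infinite-time limit is taken first and all corrections are controlled.

Section II defines the model, and Sec. III introduces the observables and tools. Section IV contains the theorems and their proofs. Section V gives the conclusions.

## II. Model

We consider hard-core bosons on $\mathbb Z$ with

$$H=-J\sum_{i\ne j}\frac{b_i^\dagger b_j}{|i-j|^\alpha}+\Delta\sum_i\cos(2\pi\beta i+\phi)\,n_i+U\sum_in_in_{i+1},$$

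where $J,\Delta,\alpha>0$ and $\hbar=1$. Write $\mathbb T=\mathbb R/\mathbb Z$, $\mathrm e(t)=e^{2\pi it}$ and $\nabla_hf=f(\cdot+h)-f$. For real $t$, let $\|t\|$ be the distance to $\mathbb Z$. We assume that

$$\inf_{n\ne0}|n|^\tau\|n\beta\|>0\quad\text{for every }\tau>1.$$

This holds for the golden mean used in [5] and for almost every $\beta$.

The one-body Hamiltonian is $H_1=T+V$, where $V$ is the potential. Writing $|k|^{-\alpha}$ as a Laplace integral gives the dispersion

$$T(\theta)=-\frac{J}{\Gamma(\alpha)}\int_0^\infty u^{\alpha-1}[\mathfrak p_u(\theta)-1]\,du,\qquad \mathfrak p_u(\theta)=\frac{\sinh u}{\cosh u-\cos2\pi\theta}.$$

The Poisson kernel $\mathfrak p_u$ is even and decreases on $[0,\frac12]$. Its total variation is $4/\sinh u$, and $\|\mathfrak p_u-1\|_1\le4e^{-u}$. Hence $T$ is integrable, even, increasing on $(0,\frac12]$ and bounded above. Fix

$$\alpha'=\tfrac12\min(\alpha,1),\qquad q=\frac1{2-\alpha'}\in\left(\tfrac12,\tfrac23\right].$$

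Interpolating the two bounds on $\mathfrak p_u$ gives $\|\nabla_h\mathfrak p_u\|_1\le8e^{-u/2}(|h|/u)^{\alpha'}$, and therefore

$$\|\nabla_hT\|_1\le C|h|^{\alpha'}. \tag{2}$$

For two walkers, let $H_0=H_1\otimes1+1\otimes H_1$ on the symmetric subspace. Let $P_0$ project on the doubly occupied states, and let $P$ project on the adjacent pairs $\{n,n+1\}$. We identify both ranges with $\ell^2(\mathbb Z)$.

Restricting the quadratic form of $H_0$ to $\ker P_0$ defines a self-adjoint operator $H_{\rm hc}$ that is bounded above, and $H=H_{\rm hc}+UP$. Since $T\in L^1$, the form is finite on finitely supported states and has the matrix elements written above. This defines the model also for $\alpha\le1$.

## III. Methods

We start $N$ walkers on the sites $0,\dots,N-1$ and monitor the survival probability

$$s(R,t)=\frac1N\sum_{|i|\le R}\langle n_i(t)\rangle .$$

Its long-time behavior is bracketed by

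$$S_-=\Big\langle\lim_{R\to\infty}\inf_t s(R,t)\Big\rangle_\phi,\qquad S_+=\Big\langle\lim_{R\to\infty}\limsup_{t\to\infty}s(R,t)\Big\rangle_\phi ,$$

where $\langle\cdot\rangle_\phi$ is the phase average. Long-time averages of $s$ lie between these quantities as $R\to\infty$. Since our lattice is infinite, complete escape gives $0$, rather than the value $1/2$ obtained on the ring of [5].

Effective Hamiltonians will be measured with the Besov space $\mathcal B=B^{2q}_{1,\infty}(\mathbb T)$, whose norm is

$$\|w\|_{\mathcal B}=\|w\|_1+\sup_h|h|^{-2q}\|\nabla_h^2w\|_1 .$$

We use the following standard facts [12]. Because $2q>1$, the space $\mathcal B$ is a Banach algebra. It contains the Sobolev space $H^{4/3}$. Its elements are absolutely continuous and, for some $r>1$,

$$|\hat w(k)|\le C\|w\|_{\mathcal B}(1+|k|)^{-2q},\qquad \|w'\|_r\le C\|w\|_{\mathcal B}. \tag{3}$$

Let $\mathcal A$ consist of the families of matrices

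$$K(y)_{mn}=\sum_l\hat w_l(m-n)\,\mathrm e\big(l(y+n\beta)\big),\qquad \|K\|_{\mathcal A}=\sum_le^{|l|}\|w_l\|_{\mathcal B}<\infty. \tag{4}$$

Thus $K=\sum_lw_l(\theta)v^l$, where $v$ multiplies by $\mathrm e(y+n\beta)$. Since $v^lw(\theta)=w(\theta+l\beta)v^l$, the space $\mathcal A$ is a Banach algebra. Its norm dominates the operator norm up to a constant.

We call a family *symmetric* if its matrices are real symmetric and

$$K(y)_{k+\sigma m,\,k+\sigma n}=K\big(\sigma(y+k\beta)\big)_{mn}\qquad(k\in\mathbb Z,\ \sigma=\pm1). \tag{5}$$

The AA operator

$$(A_\mu(x)\psi)(n)=\psi(n+1)+\psi(n-1)+2\mu\cos2\pi(x+n\beta)\,\psi(n)$$

is symmetric. We use Jitomirskaya's theorem [2]: for Diophantine $\beta$, $\mu>1$ and almost every $x$, the operator $A_\mu(x)$ has an orthonormal basis of exponentially decaying eigenvectors. They can be chosen real and enumerated measurably in $x$ [13].

## IV. Results

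**Theorem 1.** *Let $N=2$ and $\alpha>0$, and let $\Delta_c$ be given by (1). As $U\to+\infty$:*

1. *If $\Delta>\Delta_c$, then $S_-\to1$, and the phase-averaged weight of the initial state in the point spectrum of $H$ tends to $1$.*
2. *If $0<\Delta<\Delta_c$, then $S_+\to0$, and its phase-averaged weight in the absolutely continuous spectrum tends to $1$.*

*The convergence is locally uniform in $\Delta\ne\Delta_c$.*

**Theorem 2.** *If $\alpha>1$, the same conclusions hold for every fixed $N\ge2$ as $|U|\to\infty$, with*

$$\Delta_c^{(N)}=\frac{2J}{N^\alpha}\left|\frac{\sin\pi\beta}{\sin N\pi\beta}\right| .$$

### A. Single quantum walker case

We first show that both phases of a single AA walker are stable, at every noncritical coupling. We write $P_{\rm pp}$ and $P_{\rm ac}$ for the pure point and absolutely continuous projections.

**Theorem 3.** *Let $W_j\in\mathcal A$ be symmetric with $\|W_j\|_{\mathcal A}\to0$, and put $K_j=A_\mu+W_j$. If $\mu>1$, then $\int\|P_{\rm pp}(K_j(x))\delta_0\|^2dx\to1$. If $0<\mu<1$, then $\int\|P_{\rm ac}(K_j(x))\delta_0\|^2dx\to1$.*

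The idea is to use one localized AA eigenvector to turn the problem into one with a tangent potential, as in the Maryland model [14].

Consider the ladder of sites $a=(k,\sigma)\in\mathbb Z\times\{\pm1\}$. Its origin is $o=(0,+)$, its distance is $|a-b|=|k-k'|+\mathbf 1_{\sigma\ne\sigma'}$ for $b=(k',\sigma')$, and $|a|=|a-o|$. Set

$$a\cdot y=\sigma(y+k\beta),\qquad(\mathsf R_a\psi)(n)=\psi(\sigma(n-k)).$$

Then (5) reads $K(y)\mathsf R_a=\mathsf R_aK(a\cdot y)$.

**Lemma 1.** *Let $\psi$ be a real, normalized, exponentially decaying eigenvector of $A_\mu(x)$ with eigenvalue $E$, where $4x\notin\mathbb Z+\beta\mathbb Z$. Define*

$$\Phi\delta_a=\mathsf R_a\psi,\qquad \mathsf s_m=\sin2\pi(x+m\beta),\qquad \lambda=-4\mu\sum_m\mathsf s_m\psi(m)^2 .$$

*Then $\lambda\neq0$, and there is a bounded operator $\Psi$ such that*

$$(A_\mu(x)-E)\Phi\delta_a=\tan\pi(a\cdot x-x)\,\Psi\delta_a,\qquad\Psi\Phi^*=\lambda. \tag{6}$$

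*Proof.* The assumption on $x$ excludes poles of the tangent. We have

$$(A_\mu(x)-E)\mathsf R_a\psi=\mathsf R_a[A_\mu(a\cdot x)-A_\mu(x)]\psi .$$

The identity $\cos u-\cos u'=-\tan\frac{u-u'}2\,(\sin u+\sin u')$ gives the first formula, with

$$\Psi_{na}=-2\mu\,[\sigma\mathsf s_n+\mathsf s_{\sigma(n-k)}]\,\psi(\sigma(n-k)).$$

In $\Psi\Phi^*$, the terms containing $\sigma\mathsf s_n$ cancel between $\sigma=\pm1$. What remains is

$$(\Psi\Phi^*)_{n,n+l}=-2\mu\sum_m\mathsf s_m\psi(m)[\psi(m+l)+\psi(m-l)]. \tag{7}$$

We now use the Wronskian argument familiar from [15]. The function $f(\theta)=\sum_m\psi(m)\mathrm e(m\theta)$ satisfies

$$\mu[\mathrm e(x)f(\theta+\beta)+\mathrm e(-x)f(\theta-\beta)]=(E-2\cos2\pi\theta)f(\theta).$$

Multiply by $\overline{f(\theta)}$ and take imaginary parts. This shows that $\mathcal C(\theta)=\operatorname{Im}[\mathrm e(x)f(\theta+\beta)\overline{f(\theta)}]$ is invariant under $\theta\mapsto\theta+\beta$. It therefore equals its mean, $\sum_m\mathsf s_m\psi(m)^2$.

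The sum in (7) is the $l$-th Fourier coefficient of $\mathcal C(\theta)+\mathcal C(\theta-\beta)$. Hence $\Psi\Phi^*=\lambda$.

If $\lambda=0$, the unimodular function $f/\bar f$ is multiplied by $\mathrm e(-2x)$ under the rotation by $\beta$. This forces $2x\in\mathbb Z+\beta\mathbb Z$, which is excluded. ∎

The next lemma needs Lipschitz continuity in the phase only at the single point $x$.

**Lemma 2.** *Let $\tau>1$, $\gamma\ge0$, $p>\tau+\gamma$ and $0<\kappa<1$. In the setting of Lemma 1, suppose that $|\lambda|\ge\kappa$, that $|\psi(n)|\le\kappa^{-1}e^{-\kappa|n|}$, and that*

$$\|n\beta\|\ge\kappa|n|^{-\tau}\ \ (n\ne0),\qquad\|2x+n\beta\|\ge\kappa(1+|n|)^{-\tau}\ \ (n\in\mathbb Z). \tag{8}$$

*Let $W$ be a symmetric family such that, for all $y,m,n$,*

$$|W(y)_{mn}|\le\frac{\varepsilon}{(1+|m-n|)^p},\qquad |W(y)_{mn}-W(x)_{mn}|\le\varepsilon\|y-x\|\frac{(1+|m|+|n|)^\gamma}{(1+|m-n|)^p}. \tag{9}$$

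*If $\varepsilon\le\varepsilon_*$, then $A_\mu(x)+W(x)$ has a real eigenvector $\varphi$ with*

$$\sum_n(1+|n|)^\gamma|\varphi(n)-\psi(n)|\le C\varepsilon^{2/3}. \tag{10}$$

*The constants $\varepsilon_*>0$ and $C$ depend only on $\mu,\tau,\gamma,p,\kappa$.*

*Proof.* We eliminate sites scale by scale. The use of reflection symmetry goes back to [16], and the smooth cutoffs follow the idea of [17].

**Step 1: reduction to the ladder.** For real $\nu$, put $Q(y)=\lambda^{-1}\Phi^*(W(y)-\nu)\Phi$. Suppose that $\xi\in\ell^1$ solves

$$\tan\pi(a\cdot x-x)\,\xi_a+(Q(x)\xi)_a=0\quad\text{for all }a. \tag{11}$$

Then (6) gives $(A_\mu(x)+W(x))\Phi\xi=(E+\nu)\Phi\xi$. It suffices to solve (11) with $\xi$ close to $\delta_o$.

Define $ba=(k+\sigma k',\sigma\sigma')$, so that $(ba)\cdot y=b\cdot(a\cdot y)$ and $\mathsf R_a\mathsf R_b=\mathsf R_{ba}$. Call a family $F$ on the ladder *covariant* if $F(y)_{ba,ca}=F(a\cdot y)_{bc}$. The family $Q$ is covariant, and products preserve covariance. The diagonal of a covariant family has the form $g(a\cdot y)$ for a single function $g$ on $\mathbb T$. We identify functions on $\mathbb T$ with such diagonal matrices.

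**Step 2: norms.** Let $\rho\le1/8$ be chosen below. In this proof $C$ is independent of $\rho,j,\varepsilon$, while $C_\rho$ may depend on $\rho$. Set

$$\ell_j=\rho^j,\qquad L_j=\ell_j^{-1/\tau},\qquad\omega_j(a,b)=(1+|a-b|/L_j)^{-p},$$

$$Z_j(y)=\{a:\|a\cdot y-x\|<3\ell_j\}.$$

Two sites of $Z_j(y)$ on the same leg satisfy $\|(k-k')\beta\|<6\ell_j$. Two sites on opposite legs satisfy $\|2x\pm(k-k')\beta\|<6\ell_j$ for one choice of sign. By (8), distinct sites of $Z_j(y)$ are therefore at distance at least $(\kappa/6)^{1/\tau}L_j$. Since $p-\gamma>1$,

$$\sum_{c\in Z_j(y)}\omega_j(a,c)(1+|a-c|)^\gamma\le CL_j^\gamma. \tag{12}$$

The same bound holds with $\gamma$ replaced by $0$.

Let $\mathcal F_j$ be the class of covariant families supported on $Z_j(y)\times Z_j(y)$. Define $\|F\|_j$ as the least $M$ such that, for all $y,a,b$,

$$|F(y)_{ab}|\le M\omega_j(a,b),$$

$$|F(y)_{ab}-F(x)_{ab}|\le M\,\frac{\|y-x\|}{\ell_j}\,\omega_j(a,b)(1+|a|+|b|)^\gamma .$$

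We claim that

$$\|FG\|_j\le CL_j^\gamma\|F\|_j\|G\|_j\qquad(F,G\in\mathcal F_j). \tag{13}$$

In a product through a site $c$, the longer of the two steps has weight at most $2^p\omega_j(a,b)$. The shorter step is summed using (12). For the difference bound, write

$$F(y)G(y)-F(x)G(x)=[F(y)-F(x)]G(y)+F(x)[G(y)-G(x)].$$

The intermediate site lies in $Z_j(y)$ in the first term and in $Z_j(x)$ in the second, so the same argument applies.

**Step 3: induction.** Put $\varepsilon_j=2^{-j}\varepsilon^{2/3}$ and $\eta_j=\varepsilon_j^{3/2}\ell_j$. We construct nested compact intervals $I_j$. For $\nu\in I_j$ we construct a real function $g_j$ and a real family $B_j\in\mathcal F_j$ with zero diagonal. Their entries are continuous in $\nu$, and they satisfy:

- (a) $\|B_j\|_j\le\varepsilon_j\ell_jL_j^{-\gamma}$.
- (b) $|g_j(a\cdot y)-g_j(a\cdot x)|\le(1-2^{-j-1})\|y-x\|(1+|a|)^\gamma$.
- (c) As $\nu$ ranges over $I_j$, the range of $g_j(x)$ is exactly $[-\eta_j,\eta_j]$.

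To start, split $Q=g_0+B_0$ into its diagonal and off-diagonal parts. Since $g_0(x)=\lambda^{-1}(\langle\psi,W(x)\psi\rangle-\nu)$, condition (c) defines $I_0$, and $|\nu|\le C\varepsilon$ there. The decay of $\psi$ and (9) give $\|Q\|_0\le C\varepsilon$. This proves (a) and (b) for small $\varepsilon$.

For the inductive step, choose cutoffs $\chi,\tilde\chi:\mathbb T\to[0,1]$ with Lipschitz constant $1/\ell_{j+1}$. As functions of $\|z-x\|$, the cutoff $\chi$ falls from $1$ to $0$ between $\ell_{j+1}$ and $2\ell_{j+1}$, and $\tilde\chi$ does so between $2\ell_{j+1}$ and $3\ell_{j+1}$. Define

$$d_j(z)=\tan\pi(z-x)+g_j(z),\qquad r_j=(1-\chi)/d_j,$$

with $r_j=0$ where $\chi=1$ and at the pole of the tangent.

For $\|z-x\|\ge\ell_{j+1}$ and small $\varepsilon$, properties (b) and (c) give

$$|\cos\pi(z-x)\,d_j(z)|\ge2\|z-x\|-\|z-x\|-\eta_j\ge\ell_{j+1}/2 .$$

Combining this with (b) and $\tan u-\tan u'=\sin(u-u')/(\cos u\cos u')$, we obtain

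$$|r_j|\le\frac2{\ell_{j+1}},\qquad|r_j(a\cdot y)-r_j(a\cdot x)|\le\frac{C\|y-x\|(1+|a|)^\gamma}{\ell_{j+1}^2}.$$

Thus $\|r_jB_j\|_j\le C_\rho\varepsilon_jL_j^{-\gamma}$. By (13), the Neumann series for $Y_j=(1+r_jB_j)^{-1}-1$ converges in $\mathcal F_j$, and

$$\|Y_j\|_j\le C_\rho\varepsilon_jL_j^{-\gamma},\qquad\|B_jY_j\|_j\le C_\rho\varepsilon_j^2\ell_jL_j^{-\gamma}. \tag{14}$$

Define the next stage by separating the diagonal and off-diagonal parts in

$$\chi B_j(1+Y_j)\tilde\chi=(g_{j+1}-g_j)+B_{j+1}. \tag{15}$$

Since $B_j$ has zero diagonal, only $B_jY_j$ contributes to $g_{j+1}-g_j$. By (14), this increment is at most $C_\rho\varepsilon_j^2\ell_j\le\eta_j/2$ in size. It raises the constant in (b) by at most $C_\rho\varepsilon_j^2\le2^{-j-2}$, so (b) persists.

On $I_j$, the function $g_{j+1}(x)$ takes values $\le-\eta_j/2$ and $\ge\eta_j/2$. Since $\eta_{j+1}\le\eta_j/2$, the intermediate value theorem provides a subinterval $I_{j+1}$ on which (c) holds.

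An entry of $B_{j+1}$, at $y$ or at $x$, vanishes unless $|a-b|\ge(\kappa/6)^{1/\tau}L_{j+1}$. At such distances, $\omega_j\le C\rho^{p/\tau}\omega_{j+1}$. Therefore

$$\|B_{j+1}\|_{j+1}\le C\rho^{p/\tau}\|B_j(1+Y_j)\|_j\le2C\rho^{(p-\tau-\gamma)/\tau}\,\varepsilon_j\ell_{j+1}L_{j+1}^{-\gamma}.$$

Choose $\rho$ so that the prefactor $2C\rho^{(p-\tau-\gamma)/\tau}$ is at most $1/2$, and then choose $\varepsilon_*$ small. This proves (a) and closes the induction.

**Step 4: the limit.** Take $\nu\in\bigcap_jI_j$ and $y=x$, and put $M_j=d_j+B_j$. Equation (11) is $M_0\xi=0$.

We have $M_j=d_j(1+r_jB_j)+\chi B_j$. By (15), it follows that $M_j(1+Y_j)\xi=M_{j+1}\xi$ whenever $\xi$ is supported where $\|a\cdot x-x\|\le2\ell_{j+1}$. The nonzero rows of every $Y_i$ with $i>j$ lie in that set. Hence the vectors

$$\xi^{(n)}=(1+Y_0)\cdots(1+Y_{n-1})\delta_o$$

satisfy

$$M_0\xi^{(n)}=M_n\delta_o=g_n(x)\delta_o+B_n\delta_o\longrightarrow0 .$$

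By (12) and (14), $Y_j$ has norm at most $C_\rho\varepsilon_j$ on $\ell^1$ with weight $(1+|a|)^\gamma$. Thus $\xi^{(n)}$ converges in that space to a solution $\xi$ of (11), within $C_\rho\varepsilon^{2/3}$ of $\delta_o$. Take $\varphi=\Phi\xi$. ∎

*Proof of Theorem 3 for $\mu>1$.* Take $\gamma=0$, $p=2q$ and $1<\tau<2q$. By (3) and (4), $W_j$ satisfies (9) at every $x$, with $\varepsilon=C\|W_j\|_{\mathcal A}$.

For almost every $x$, each vector in the eigenbasis of $A_\mu(x)$ satisfies the hypotheses of Lemma 2 for some $\kappa$. It is therefore a limit of eigenvectors of $K_j(x)$. Hence $P_{\rm pp}(K_j(x))\to1$ strongly, and dominated convergence gives the claim. ∎

*Proof of Theorem 3 for $\mu<1$.* We use Aubry duality in the form of [13].

**The dual family.** For a symmetric $K\in\mathcal A$, put $\mathsf c_{kl}=\hat w_l(k)\,\mathrm e(-kl\beta/2)$. Then

$$K(y)_{mn}=\sum_l\mathsf c_{m-n,l}\,\mathrm e\big(l(y+\tfrac{m+n}2\beta)\big).$$

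Symmetry says that $\mathsf c_{kl}$ is real and even in each index. Exchanging the indices gives the symmetric family

$$\tilde K(\theta)_{mn}=w_{m-n}(\theta+n\beta).$$

In particular, $\tilde A_\mu=\mu A_{1/\mu}$. Direct substitution shows that if $\varphi\in\ell^1$ and $\tilde K(\theta)\varphi=\mathcal E\varphi$, then

$$m\longmapsto\sum_n\varphi(n)\,\mathrm e(m\theta+nx+mn\beta) \tag{16}$$

is a bounded solution of $K(x)u=\mathcal Eu$. Integrating (16) over $\theta$, for general $\varphi=\varphi^\theta$, defines a unitary operator $\mathcal U$ on $L^2(\mathbb T\times\mathbb Z)$.

**Dual eigenvectors.** The perturbation $\tilde W_j$ need not be Lipschitz, so we select good values of $\theta$. Let $w_l$ be the coefficients of $W_j$, let $\mathcal M$ be the centered Hardy–Littlewood maximal operator, and put

$$\Lambda_j(\theta)=\sup_{l,n}\frac{(1+|l|)^4}{1+|n|}\,(\mathcal Mw_l')(\theta+n\beta).$$

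Bound the $r$-th power of the supremum by the corresponding sum. The maximal inequality and (3) then give $\|\Lambda_j\|_r\le C\|W_j\|_{\mathcal A}$. Thus $\Lambda_j\le\|W_j\|_{\mathcal A}^{1/2}$ outside a set whose measure tends to zero.

We also have $|w(\theta+t)-w(\theta)|\le2|t|(\mathcal Mw')(\theta)$. At each good $\theta$, the family $\tilde W_j/\mu$ therefore satisfies (9) with $p=4$, $\gamma=1$ and $\varepsilon=C\|W_j\|_{\mathcal A}^{1/2}$.

Let $\psi^\theta$ be one member of a measurable eigenbasis of $A_{1/\mu}(\theta)$. Let $\Theta$ be a compact set on which $\psi^\theta$ is continuous in $\ell^2$ and satisfies the hypotheses of Lemma 2, with $\tau=2$ and a common $\kappa$. By Lusin's theorem, such sets exhaust $\mathbb T$ up to a null set. The vectors $g(\theta)\psi^\theta(n)$ with $g\in L^2(\Theta)$, over all these choices, thus span a dense subspace of $L^2(\mathbb T\times\mathbb Z)$.

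Let $\Theta_j$ be the good part of $\Theta$. For large $j$ and $\theta\in\Theta_j$, Lemma 2 gives an eigenvector $\varphi^\theta$ of $\tilde K_j(\theta)$ satisfying (10). Call its eigenvalue $\mathcal E(\theta)$. The pairs $(\theta,\varphi)$ with these properties and $\theta\in\Theta$ form a compact subset of $\mathbb T\times\ell^2$, so the choice can be made measurably.

**Absolute continuity.** For $\theta,\theta'\in\Theta_j$,

$$[\mathcal E(\theta')-\mathcal E(\theta)]\langle\varphi^\theta,\varphi^{\theta'}\rangle=\langle\varphi^\theta,[\tilde K_j(\theta')-\tilde K_j(\theta)]\varphi^{\theta'}\rangle .$$

By (9) and (10), the right side equals

$$(\theta'-\theta)\Big[\pi\mu\lambda(\theta)+O\big(|\theta'-\theta|+\|\psi^{\theta'}-\psi^\theta\|+\varepsilon^{2/3}\big)\Big],$$

where $\lambda(\theta)$ is the constant of Lemma 1 for $\psi^\theta$. Since $|\lambda|\ge\kappa$, we get $|\mathcal E(\theta')-\mathcal E(\theta)|\ge c|\theta'-\theta|$ for nearby points and large $j$. Preimages of null sets under $\mathcal E$ are therefore null.

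Fix $x$. For $g\in L^2(\Theta_j)$, let $\mathcal J_xg$ be the integral over $\Theta_j$ of $g(\theta)$ times (16). Parseval's identity, Cauchy–Schwarz and (10) give

$$\|\mathcal J_xg\|\le\sum_n\|g\,\varphi^{(\cdot)}(n)\|_2\le C\|g\|_2 .$$

Also $K_j(x)\mathcal J_x=\mathcal J_x\mathcal E$. For every null set $\mathcal Z$, it follows that $\mathbf 1_{\mathcal Z}(K_j(x))\mathcal J_x=\mathcal J_x\mathbf 1_{\mathcal Z}(\mathcal E)=0$. So $\mathcal J_xg$ lies in the absolutely continuous subspace of $K_j(x)$.

Finally, $g\mathbf 1_{\Theta_j}\varphi^\theta\to g\psi^\theta$ in $L^2(\mathbb T\times\mathbb Z)$. Applying $\mathcal U$ and using density, we find that $\int^\oplus P_{\rm ac}(K_j(x))\,dx\to1$ strongly. Apply this to the constant vector $\delta_0$. ∎

### B. Two interacting quantum walkers case

An adjacent pair moves without breaking when its rear particle jumps over the front one. This gives

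$$(PH_0P)_{n,n\pm1}=-2^{-\alpha}J,\qquad(PH_0P)_{nn}=2\Delta\cos(\pi\beta)\cos\big(2\pi\beta(n+\tfrac12)+\phi\big).$$

All other entries vanish. Equivalently,

$$PH_0P=-2^{-\alpha}JA_\mu(x),\qquad\mu=\Delta/\Delta_c .$$

Here $x=\phi/2\pi+\beta/2$, shifted by $1/2$ if $\cos\pi\beta>0$. The next lemma controls all corrections to this operator.

**Lemma 3.** *For large $U$ there are an isometry $\mathcal I$ from $\operatorname{Ran}P$ onto a spectral subspace of $H$ and a symmetric $W\in\mathcal A$ such that*

$$\mathcal I^*H\mathcal I=U-2^{-\alpha}J\,[A_\mu(x)+W(x)].$$

*As $U\to\infty$, both $\|W\|_{\mathcal A}$ and $\sup_\phi\|\mathcal I-P\|$ tend to zero, uniformly for bounded $\Delta$.*

*Proof.* We use the projected Green's function, as in [6,7,18], but estimate it without expanding in the hopping.

**Step 1: the one-body semigroup.** Put $[f]=\sup_h|h|^{-q}\|\nabla_hf\|_1$. The function $e^{uT}$ is monotone on each half of the circle, so its variation is at most $2e^{Cu}$. Together with (2), this gives

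$$\|\nabla_he^{uT}\|_1\le Ce^{Cu}\min(u|h|^{\alpha'},|h|)\le Ce^{Cu}(u|h|)^q .$$

The last step uses $\alpha'q+1-q=q$.

Expand $e^{tH_1}=1+F_t$ in a Dyson series in $V=\frac\Delta2(v+v^{-1})$, and write $F_t=\sum_lf_{t,l}(\theta)v^l$. At order $n$ there are $2^n$ terms, each integrated over a simplex of volume $t^n/n!$. Each integrand is $(\Delta/2)^n$ times a product of $n+1$ translates of functions $e^{u_iT}$, with $\sum_i u_i=t$, times $v^l$ with $|l|\le n$.

Such a product is bounded by $e^{Ct}$, and its seminorm $[\,\cdot\,]$ is at most $C(n+1)t^qe^{Ct}$. Summing the series gives

$$\sum_le^{|l|}\|f_{t,l}\|_1\le Cte^{Ct},\qquad\sum_le^{|l|}[f_{t,l}]\le Ct^qe^{Ct}. \tag{17}$$

Since $T\in L^1$, dominated convergence also gives $F_t=tH_1+o(t)$ as $t\to0$, in the first of these two norms.

**Step 2: two particles.** Let $\Pi=P_0+P$. Compressions by $\Pi$ are $2\times2$ matrices of families of the form (4). We have

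$$e^{tH_0}=1+(F_t\otimes1+1\otimes F_t)+F_t\otimes F_t .$$

The compression of the middle term has finite range and involves only $\hat f_{t,l}(k)$ with $|k|\le2$. It is therefore controlled in $\mathcal A$ by the first norm in (17), and equals $t\,\Pi H_0\Pi+o(t)$.

The entries of the compression of $F_t\otimes F_t$ are fixed linear combinations of products

$$(F_t)_{m+i,n+j}\,(F_t)_{m+i',n+j'},\qquad i,j,i',j'\in\{0,1\}.$$

Their coefficients $w_l$ are sums, over $l_1+l_2=l$, of convolutions of $f_{t,l_1}$ and $f_{t,l_2}$. Each factor is multiplied by a constant phase and by $\mathrm e(k\theta)$ with $|k|\le1$. Now

$$\|\nabla_h^2(f*g)\|_1=\|\nabla_hf*\nabla_hg\|_1\le|h|^{2q}[f][g].$$

By (17), this term has $\mathcal A$-norm at most $Ct^{2q}e^{Ct}$. This is $o(t)$ because $2q>1$, and it is where the presence of two particles is essential.

Consequently $\Pi e^{tH_0}\Pi=1+t\,\Pi H_0\Pi+o(t)$ in $\mathcal A$, and the remainder is at most $Cte^{Ct}$ for all $t$. Take the Laplace transform, and let $\operatorname{Re}z\to\infty$ with $\operatorname{Im}z$ bounded. We obtain

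$$\mathcal G(z):=\Pi(z-H_0)^{-1}\Pi=z^{-1}+z^{-2}[\Pi H_0\Pi+o(1)].$$

Inverting in the algebra gives

$$\mathcal D(z):=P\mathcal G(z)^{-1}P=z-PH_0P+o(1). \tag{18}$$

**Step 3: hard core and interaction.** For $\varphi\in\operatorname{Ran}P$, put $u=(z-H_0)^{-1}\mathcal G^{-1}\varphi$. Then $P_0u=0$ and $Pu=\varphi$. Testing against hard-core states gives $(z-H_{\rm hc})u=\mathcal D\varphi$. Hence $P(z-H_{\rm hc})^{-1}P=\mathcal D^{-1}$.

By the resolvent identity, whenever $\mathcal D(z)-U$ is invertible, $z$ lies outside the spectrum of $H$ and

$$P(z-H)^{-1}P=(\mathcal D(z)-U)^{-1}. \tag{19}$$

Fix $\varrho$ larger than the spectral radius of $PH_0P$ in $\mathcal A$. For large $U$, (18) shows that (19) holds on the circle $|z-U|=\varrho$. Let $\mathcal P$ be the spectral projection of $H$ inside this circle. Contour integration gives, in $\mathcal A$,

$$\mathcal O:=P\mathcal PP=1+o(1),\qquad\mathcal H:=P(H-U)\mathcal PP=PH_0P+o(1). \tag{20}$$

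The map $\mathcal I=\mathcal PP\mathcal O^{-1/2}$ is an isometry. Since $P\mathcal I=\mathcal O^{1/2}$, we have $\|\mathcal I-P\|\to0$.

To see that $\mathcal I$ is onto $\operatorname{Ran}\mathcal P$, let $u\in\operatorname{Ran}\mathcal P$ be orthogonal to its range. Then $Pu=0$, so

$$(U-\varrho)\|u\|^2\le\langle u,Hu\rangle=\langle u,H_{\rm hc}u\rangle\le C\|u\|^2 .$$

This forces $u=0$ for large $U$.

Finally, $\mathcal I^*(H-U)\mathcal I=\mathcal O^{-1/2}\mathcal H\mathcal O^{-1/2}=PH_0P+o(1)$ in $\mathcal A$. The Hamiltonian is real and covariant under translations and under the reflection $i\mapsto1-i$. The reflection sends the pair label $n$ to $-n$ and $x$ to $-x$. Hence the correction $W$ is symmetric. ∎

*Proof of Theorem 1.* By Lemma 3, the exact state differs by at most $2\|\mathcal I-P\|$ from the state evolved with $\mathcal I^*H\mathcal I$ inside $\operatorname{Ran}P$. This bound is uniform in time.

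Let $w_{\rm pp}$ and $w_{\rm ac}$ be the phase-averaged spectral weights of $\delta_0$ for $A_\mu+W$. A pure point component remains in a sufficiently large window for all times, up to an arbitrarily small error. An absolutely continuous component leaves every finite window, by the Riemann–Lebesgue lemma. Thus

$$S_-\ge w_{\rm pp}-o(1),\qquad S_+\le1-w_{\rm ac}+o(1).$$

Theorem 3 now gives both limits. The statements about spectral weights follow because $\mathcal I$ preserves spectral type.

For local uniformity, take $U_j\to\infty$ and $\Delta_j\to\Delta\ne\Delta_c$, and absorb $A_{\mu_j}-A_\mu$ into $W_j$. ∎

### C. Clusters of $N$ walkers

*Proof of Theorem 2.* Write $H=U\sum_in_in_{i+1}+H_{\rm hc}$. For $\alpha>1$, the operator $H_{\rm hc}$ is bounded. Let $P$ now project on the clusters of $N$ consecutive sites, which have interaction energy $E_0=(N-1)U$. On the circle $|z-E_0|=|U|/2$, expand $(z-H)^{-1}$ in powers of $H_{\rm hc}$.

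Allow complex $y=\phi/2\pi$ with $|\operatorname{Im}y|\le1$. After labeling the particles, $H_{\rm hc}$ is bounded entrywise by a sum of $N$ one-particle kernels $C(1+|k|)^{-\alpha}$. The $j$-fold convolution of this kernel is at most $C^j(1+|k|)^{-\alpha}$.

Between the clusters $m$ and $n$, every particle must move at least $|m-n|-N$ sites. The term of order $j$ is therefore at most

$$(C/|U|)^{j+1}(1+|m-n|)^{-N\alpha}.$$

Analyticity in $y$ gives a factor $e^{-2\pi|l|}$ for the coefficient $w_l$, and $N\alpha>2$ places $w_l$ in $H^{4/3}\subset\mathcal B$. The series thus converges in $\mathcal A$.

Contour integration gives (20), with $U$ replaced by $E_0$ and $PH_0P$ by $PH_{\rm hc}P$. It also gives $\|\mathcal P-P\|\to0$, so $\mathcal I$ is again onto.

The operator $PH_{\rm hc}P$ has nearest-neighbor hopping $-JN^{-\alpha}$ and a cosine potential of amplitude $\Delta\sin(N\pi\beta)/\sin(\pi\beta)$. It equals $-JN^{-\alpha}A_\mu$ with $\mu=\Delta/\Delta_c^{(N)}$, where the phase is measured at the cluster center and shifted by $1/2$ if needed. The proof of Theorem 1 now applies. ∎

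## V. Conclusions

The diffuse two-walker boundary observed in [5] collapses onto the curve (1) at strong repulsion. For the golden mean, this formula gives $\Delta_c/J\approx1.95$, $1.38$ and $0.345$ at $\alpha=1/2$, $1$ and $3$. Long-range hopping does keep the pair mobile at arbitrarily strong interaction, but only below this curve. Above it the pair localizes even for $\alpha\le1$, where single walkers are not found to localize at any disorder [3,4]. The mechanism is that a bound pair must transport both particles, which makes its effective hopping summable.

Our results are asymptotic in $U$ at fixed $\Delta$, and we give no convergence rate. They do not classify the vanishing remainder of the spectral weight or the line $\Delta=\Delta_c$. Nor do they cover the regime $\Delta\sim U$, where [5] reports disorder-enhanced spreading. Attractive pairs and larger clusters remain open for $\alpha\le1$.

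## References

1. S. Aubry and G. André, Ann. Isr. Phys. Soc. **3**, 133 (1980).
2. S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).
3. X. Deng, S. Ray, S. Sinha, G. V. Shlyapnikov and L. Santos, Phys. Rev. Lett. **123**, 025301 (2019).
4. Z. Xu, X. Xia and S. Chen, arXiv:2109.02072.
5. G. A. Domínguez-Castro and R. Paredes, arXiv:2011.07198; Phys. Rev. A **104**, 033306 (2021).
6. G. A. Domínguez-Castro and R. Paredes, Phys. Rev. B **106**, 134208 (2022).
7. G. Dufour and G. Orso, Phys. Rev. Lett. **109**, 155306 (2012).
8. J. Bourgain and I. Kachkovskiy, arXiv:1811.09692.
9. Y. Shi and L. Wen, arXiv:2408.01913.
10. A. Cai, H. Lv, Y. Shan and X. Wang, arXiv:2609.26012.
11. H. Cao, Y. Shi and P. Wang, arXiv:2611.17799.
12. H. Triebel, *Theory of Function Spaces* (Birkhäuser, 1983); H.-J. Schmeisser and H. Triebel, *Topics in Fourier Analysis and Function Spaces* (Wiley, 1987).
13. A. Gordon, S. Jitomirskaya, Y. Last and B. Simon, Acta Math. **178**, 169 (1997).
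14. D. R. Grempel, S. Fishman and R. E. Prange, Phys. Rev. Lett. **49**, 833 (1982); J. Bellissard, R. Lima and E. Scoppola, Commun. Math. Phys. **88**, 465 (1983).
15. J. Puig, Commun. Math. Phys. **244**, 297 (2004).
16. J. Fröhlich, T. Spencer and P. Wittwer, Commun. Math. Phys. **132**, 5 (1990).
17. V. Bach, T. Chen, J. Fröhlich and I. M. Sigal, J. Funct. Anal. **203**, 44 (2003).
18. F. von Oppen, T. Wettig and J. Müller, Phys. Rev. Lett. **76**, 491 (1996).
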